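\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\g}{\gamma}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand\dt{\operatorname{DT}}
\newcommand\bra{\langle}
\newcommand\ket{\rangle}
\newcommand{\del}{\partial}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof of a large rank limit]{Uncoupled BPS structures:\\ a short proof of the large rank limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scalise and Stoppa showed that Bridgeland's solution to the Riemann-Hilbert problem of a finite, uncoupled BPS structure is a large rank limit of flat sections of finite dimensional Frobenius bundles. We give an elementary proof, which needs neither Stokes factors nor hypergeometric functions. It rests on one geometric series and on Stirling's formula. The argument is uniform in the rank, holds on a larger domain, and corrects a constant factor in the original statement.
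\end{abstract}

\maketitle

\section{Introduction and main results}
This Introduction recalls the setting, states the theorem and compares its two proofs. Precise definitions are collected in Section \ref{backSec}.

The Donaldson-Thomas theory of a Calabi-Yau threefold is expected to produce a lattice $\Gamma$ with a skew-symmetric form $\bra-,-\ket$, a central charge $Z\in\Hom(\Gamma,\C)$, and invariants $\Omega\colon\Gamma\to\Q$. Such data were axiomatised by Kontsevich and Soibelman (\cite{ks} Section 2), and are called BPS structures after Bridgeland \cite{bridRH}. A class $\g$ is active if $\Omega(\g)\neq0$. We are concerned with finite, uncoupled structures: there are finitely many active classes, and any two of them pair to zero.

Following Gaiotto, Moore and Neitzke \cite{gmn}, one attaches to a BPS structure a Riemann-Hilbert (RH) problem with values in an algebraic torus. In the uncoupled case it can be solved in terms of
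\begin{equation*}
\Lambda(w)=\frac{e^w\,\Gamma(w)}{\sqrt{2\pi}\,w^{w-\frac12}},\qquad w\in\C\setminus\R_{\leq0}.
\end{equation*}
Powers of $\Lambda$ are defined by the branch of $\log\Lambda$ which is real on $\R_{>0}$. Given an open half-plane $\HH$ with $0\in\del\HH$, let $G$ be the set of active classes with $Z(\g)\in\HH$, and for $\beta\in\Gamma$ put
\begin{equation}\label{product}
\Psi_{\HH,\beta}(t)=\prod_{\g\in G}\Lambda\left(\frac{Z(\g)}{t}\right)^{\Omega(\g)\bra\beta,\g\ket}.
\end{equation}
This function is holomorphic on
\begin{equation*}
W=\{t\in\C^* \mid Z(\g)/t\notin\R_{<0}\text{ for all }\g\in G\}\supset\HH.
\end{equation*}

\begin{thm}[Bridgeland \cite{bridRH} Theorem 3.2]\label{bridThm}
The RH problem of a finite, integral, uncoupled BPS structure, with a constant term equal to $1$ on all active classes, has a unique solution. Its component along $\beta$ is given by the functions $\Psi_{\HH,\beta}$, for the half-planes $\HH$ whose boundary contains no central charge of an active class.
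\end{thm}
Here $t$ is $2\pi i$ times Bridgeland's variable, as in \cite{ss}. We use Theorem \ref{bridThm} only to give the product \eqref{product} its meaning.

A framed variation of uncoupled BPS structure also determines an infinite dimensional Frobenius bundle $K$, with a frame $\{x_\alpha\}_{\alpha\in\Gamma}$ (see \cite{AnnaJ}). Rescaling its Lie bracket by $i\hbar$ gives a family $K_\hbar$. We allow any $\hbar\in\C^*$, so that $K=K_{-i}$. Let $\g$ be active, with $\bra\g,\beta\ket\neq0$, and let $m\geq1$. Scalise and Stoppa call the span of $x_{m(\g+\beta)}$, $x_{m\beta}$ the \emph{simple oscillator} spanned by $\g$, $\beta$ with frequency $m$. They attach to it the system
\begin{equation}\label{ODE}
\del_tY=(-t^{-2}U+t^{-1}v_mJ)Y,
\end{equation}
where
\begin{gather*}
U=mZ(\beta)I+mZ(\g)E,\qquad v_m=(-1)^{m\bra\g,\beta\ket}\frac{\bra\g,\beta\ket\hbar}{2\pi}\Omega(\g),\\
E=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
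\end{gather*}
We write $\Psi^{(m),\g}_\hbar(t)=Y(t)e^{-U/t}$ for the standard normalised solution in the half-plane $\Im(t/Z(\g))>0$, continued analytically to the complement of the ray $-i\R_{\geq0}Z(\g)$. It is characterised by $\Psi^{(m),\g}_\hbar(t)\to I$ as $t\to0$ along $i\R_{>0}Z(\g)$; our argument reproves existence and uniqueness for small $\hbar$. The logarithm of a matrix close to $I$ is always the one given by the power series. Finally let $\hat\xi=(1,1)^T$ and $\Pi(w_1,w_2)=w_1+w_2$, so that $\Pi X\hat\xi$ is the sum of the entries of a matrix $X$.

Our aim is to prove the main theorem of \cite{ss}, in the following form.

\begin{thm}[cf.\ Scalise-Stoppa \cite{ss} Theorem 6]\label{mainThm}
Let $(\Gamma,Z,\Omega)$ be a framed variation of finite, uncoupled BPS structure, not necessarily integral, and let $\beta\in\Gamma$.
\begin{enumerate}
\item For each $N\geq1$ and each active $\g$ with $\bra\g,\beta\ket\neq0$, the sections $x_{m(\g+\beta)}$, $x_{m\beta}$, $1\leq m\leq N$, span a Frobenius subbundle of $K_\hbar$. It is the direct sum of the simple oscillators spanned by $\g$, $\beta$ with frequencies $1,\ldots,N$.
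\item Fix a point of the base, a half-plane $\HH$ and a compact subset of $W$. For $t$ in this subset, $\hbar$ sufficiently small and $1\leq N\leq\infty$, the sum
\begin{equation*}
F_N=\frac{i}{\hbar}\sum_{m=1}^N\sum_{\substack{\g\in G\\ \bra\g,\beta\ket\neq0}}\frac{(-1)^{m\bra\g,\beta\ket}}{m}\,\Pi\log\Psi^{(m),\g}_\hbar\Big(\frac{it}{2\pi}\Big)\hat\xi
\end{equation*}
is well defined and absolutely convergent, and uniformly
\begin{equation*}
\exp(F_N)=\Psi_{\HH,\beta}(t)+O(|\hbar|+N^{-1}).
\end{equation*}
In particular $\exp(F_\infty)=\Psi_{\HH,\beta}(t)+O(\hbar)$. In the integral case the limit is the solution to the RH problem of Theorem \ref{bridThm}.
\end{enumerate}
\end{thm}

\begin{rmk}\label{differences}
Part (2) is stated in \cite{ss} for $N=\infty$, on the subset of $W$ where $\Re(Z(\g)/t)>0$ for all $\g\in G$. There are two further differences, both of them necessary.
\begin{enumerate}
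\item[(a)] The prefactor printed there is $1/\hbar$ in place of $i/\hbar$, and with the system \eqref{ODE} this cannot hold (Remark \ref{prefactor}). It is only a matter of normalising $\hbar$: substituting $i\hbar$ for $\hbar$ in Theorem \ref{mainThm} gives exactly the printed formula, for the system with $iv_m$ in place of $v_m$.
\item[(b)] Part (1) concerns one pair $\g$, $\beta$ at a time. The sum over several active classes is an external direct sum, which is how it is constructed in \cite{ss} Section 6. In general it embeds in $K_\hbar$ only after a shift, which does not affect the solutions (Remark \ref{external}).
\end{enumerate}
\end{rmk}

The proof in \cite{ss}, the only one we know of, goes through the monodromy of \eqref{ODE}. A Fourier-Laplace transform leads to the Gauss hypergeometric equation, whose connection formulae give the Stokes factors. The solution is then recovered from these factors by singular integral equations, expanded in $\hbar$, and summed over $m$ with Binet's formula, following a calculation of Gaiotto (\cite{gaiotto} Section 3.1). The dependence of the remainders on $m$ is not discussed. The later papers \cite{barbieri, stoppaNote} treat the infinite dimensional problem directly, also by Cauchy type integrals.

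We never compute the monodromy. In the variable $z=imZ(\g)/(2\pi t)$ all the oscillators become one equation, with a small parameter $v=v_m$. Variation of constants solves it by a geometric series in $v$, in a space of functions which decay like $1/z$. Since $z$ is proportional to $m$, this decay makes the remainders summable. The linear terms are those of a classical series for $\log\Lambda$.

\begin{rmk}
Both tools are old. The first is the method of successive approximations at an irregular singular point (see e.g.\ \cite{cl} Chapter 3 Section 8 and Chapter 5). The second is a series attributed to Bourguet (see \cite{stieltjes} and the examples to \cite{whit} Chapter XII), whose short proof we include. Part (1) is the matrix computation of \cite{ss} Section 3, reduced to what is needed. What is new here is the route to part (2). We do not discuss the companion results of \cite{ss} on tau functions.
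\end{rmk}

\noindent\textbf{Plan of the paper.} Section \ref{backSec} gives the definitions and proves Theorem \ref{mainThm} (1). Sections \ref{oscSec} and \ref{limitSec} prove part (2) for a single active class (the $A_1$ case). Section \ref{finiteSec} sums over the active classes and justifies Remark \ref{differences}.

\section{BPS structures and Frobenius bundles}\label{backSec}
In this Section we write down the bundle $K_\hbar$ and split off its simple oscillators. There is no wall-crossing in the uncoupled case, so the definition of a variation takes a simple form.

\begin{definition}[cf.\ \cite{stoppaNote} Section 2]
A framed variation of finite, uncoupled BPS structure over a complex manifold $M$ consists of a finite rank lattice $\Gamma$ with an integral skew-symmetric form, a finitely supported even function $\Omega\colon\Gamma\to\Q$, and a holomorphic map $Z\colon M\to\Hom(\Gamma,\C)$. One requires that $Z(\g)$ vanishes nowhere and $\bra\g,\g'\ket=0$, for all active $\g$, $\g'$. The variation is integral if $\Omega$ takes values in $\Z$. We set
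\begin{equation*}
\dt(\alpha)=\sum_{n\geq1,\ \alpha/n\in\Gamma}n^{-2}\,\Omega(\alpha/n).
\end{equation*}
\end{definition}

\begin{definition}[\cite{hert} Definition 5.6]
A Frobenius bundle is a holomorphic vector bundle with a flat connection $\nabla^r$, an endomorphism valued $1$-form $C$, endomorphisms $\U$, $\V$ and a nondegenerate symmetric bilinear form $g$. The form $g$ must be flat, $C$ and $\U$ must be $g$-symmetric, $\V$ must be $g$-skew, and
\begin{gather*}
C\wedge C=0,\qquad [C,\U]=0,\qquad \nabla^r(\V)=0,\\
\nabla^r(C)=0,\qquad \nabla^r(\U)-[C,\V]+C=0.
\end{gather*}
\end{definition}

On $K_\hbar$ the frame $x_\alpha$ is orthonormal, $\U x_\alpha=Z(\alpha)x_\alpha$, and $C=-d\U$. The other data are defined by
\begin{equation*}
\V=i\hbar\sum_{\eta\neq0}f^\eta[x_\eta,-],\qquad \nabla^r=d+i\hbar\sum_{\eta\neq0}f^\eta[x_\eta,-]\,d\log Z(\eta),
\end{equation*}
where $[x_\eta,x_\alpha]=(-1)^{\bra\eta,\alpha\ket}\bra\eta,\alpha\ket x_{\eta+\alpha}$ and $f^\eta$ is Joyce's generating function (see \cite{joy}, \cite{AnnaJ}, \cite{ss} Section 2). This function is a sum over trees in which a vertex carries a $\dt$ invariant and an edge carries the pairing of its ends. So in the uncoupled case only the tree with one vertex contributes, and $f^\eta=\dt(\eta)/(2\pi i)$.

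For finite $\Delta\subset\Gamma$, let $K_\Delta$ be the span of $\{x_\alpha\}_{\alpha\in\Delta}$, with the data obtained by orthogonal projection. It is called a Frobenius subbundle if these satisfy the axioms. After projection all sums are finite, and as in \cite{ss} the formal parameters which regularise them are set to $1$. Thus on $K_\Delta$
\begin{equation}\label{entries}
\begin{split}
\V_{\alpha\alpha'}&=\frac{\hbar}{2\pi}(-1)^{\bra\alpha,\alpha'\ket}\bra\alpha,\alpha'\ket\dt(\alpha-\alpha'),\\
(\nabla^r-d)_{\alpha\alpha'}&=\V_{\alpha\alpha'}\,d\log Z(\alpha-\alpha'),
\end{split}
\end{equation}
the second entry being zero whenever the first is.

\begin{proof}[Proof of Theorem \ref{mainThm} (1)]
Put $k=\bra\g,\beta\ket\neq0$ and $\Delta_m=\{m(\g+\beta),m\beta\}$. The function $\bra\g,-\ket$ equals $mk$ on $\Delta_m$, and it vanishes on the support of $\dt$. Hence the sets $\Delta_m$ are disjoint, and the matrices \eqref{entries} are block diagonal on $\Delta_1\cup\dots\cup\Delta_N$.

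It remains to check the axioms on the block $\Delta_m$. With $\theta=d\log Z(\g)$, the data there are
\begin{equation}\label{block}
\U=U,\qquad \V=(-1)^{mk}\frac{k\hbar}{2\pi}\,m^2\dt(m\g)\,J,\qquad \nabla^r=d+\V\theta.
\end{equation}
As $\V$ is constant and skew and $\theta$ is closed, $\nabla^r$ is flat and preserves $g$ and $\V$. The matrices $U$ and $C=-dU$ are diagonal, so they are symmetric and $C\wedge C=[C,U]=0$. Finally $U-mZ(\g)E$ is scalar, so $[\V,dU]=[\V,U]\theta$. This gives
\begin{gather*}
\nabla^r(C)=-\theta\wedge[\V,dU]=0,\\
\nabla^r(U)=dU+[\V,dU]=-C+[C,\V].\qedhere
\end{gather*}
\end{proof}

When $\g$ is the only active class in $\Q_{>0}\g$ we have $m^2\dt(m\g)=\Omega(\g)$. Then $\V=v_mJ$, and \eqref{ODE} is the equation for flat sections of the meromorphic connection $d+(t^{-2}\U-t^{-1}\V)dt$ of the block. Theorem \ref{mainThm} (2) is a statement about \eqref{ODE} and does not need this condition. Remark \ref{proportional} shows that the blocks \eqref{block} lead to the same limit in all cases.

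\section{$A_1$ simple oscillators}\label{oscSec}
In this Section we solve \eqref{ODE} for all frequencies at once. The function $\Psi=Ye^{-U/t}$ satisfies
\begin{equation*}
t\,\del_t\Psi=-t^{-1}mZ(\g)[E,\Psi]+v_mJ\Psi.
\end{equation*}
Setting $z=imZ(\g)/(2\pi t)$, $v=v_m$ and $\Psi(t)=P(z)$, this becomes
\begin{equation}\label{universal}
DP=-\frac{v}{z}JP,\qquad\text{where } DX=\del_zX+2\pi i[E,X].
\end{equation}
The normalisation is $P(z)\to I$ as $z\to+\infty$.

Fix $0<\delta<1$ and consider the shifted sector
\begin{equation*}
S=\{z\neq\delta : |\arg(z-\delta)|<\pi-\delta\}.
\end{equation*}
These sectors exhaust $\C\setminus\R_{\leq0}$ as $\delta\to0$, and each is preserved by $z\mapsto z+s$ for $s\geq0$ and by $z\mapsto mz$ for $m\geq1$. Put $c=\sin(\delta/2)$. If $|\arg z|<\pi-\delta$, projecting on the bisector of $z$ and $1$ shows that $|z+s|\geq c(|z|+s)$. So on $S$ we have
\begin{equation}\label{sector}
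|z|\geq c\delta,\qquad \int_0^\infty\frac{ds}{|z+s|^2}\leq\frac{1}{c^2|z|}.
\end{equation}
Write $|\cdot|$ for the operator norm on $M_2(\C)$. Let $\B$ be the Banach space of holomorphic maps $X\colon S\to M_2(\C)$ with $\|X\|=\sup_S|z||X(z)|<\infty$, and define
\begin{equation*}
(LX)(z)=\int_0^\infty e^{2\pi isE}\,\frac{JX(z+s)}{z+s}\,e^{-2\pi isE}\,ds.
\end{equation*}

\begin{lem}\label{operatorLem}
The operator $L$ is bounded on $\B$, with norm at most $c^{-2}$. The improper integral $A=LI$ also lies in $\B$, and
\begin{equation}\label{bDef}
\Pi A(z)\hat\xi=2\pi i\,b(z),\qquad b(z)=\frac{1}{2\pi^2}\int_0^\infty\frac{1-\cos2\pi s}{(z+s)^2}\,ds.
\end{equation}
For $X\in\B$ and for $X=I$ we have $D(LX)=-JX/z$.
\end{lem}
\begin{proof}
The matrices $J$ and $e^{2\pi isE}$ are unitary. So for $X\in\B$ the integrand has norm at most $\|X\||z+s|^{-2}$, and \eqref{sector} gives the first claim. The matrix $A$ is off-diagonal, with $A_{12}=a_+$ and $A_{21}=-a_-$, where integrating by parts
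\begin{equation*}
a_\pm(z)=\int_0^\infty\frac{e^{\pm2\pi is}}{z+s}\,ds=\pm\frac{1}{2\pi i}\int_0^\infty\frac{e^{\pm2\pi is}-1}{(z+s)^2}\,ds.
\end{equation*}
Thus $A\in\B$ by \eqref{sector}, and $a_+-a_-=2\pi i\,b$.

In both cases the integral converges locally uniformly in $z$, and its integrand $H(z,s)$ satisfies $DH=\del_sH$ and vanishes as $s\to\infty$. Therefore $D(LX)=-H(z,0)=-JX/z$.
\end{proof}

\begin{prop}\label{estimate}
For sufficiently small $v\in\C$, equation \eqref{universal} has a unique normalised solution $P(z,v)$. Uniformly for $z\in S$ we have $|P-I|\leq\frac12$ and
\begin{equation*}
\Pi\log P(z,v)\hat\xi=2\pi i\,v\,b(z)+O(|v|^2/|z|).
\end{equation*}
\end{prop}
\begin{proof}
For $|v|\leq c^2/2$ put
\begin{equation*}
P=I+vA+v^2LA+v^3L^2A+\cdots.
\end{equation*}
The series for $P-I$ converges in $\B$, and $P=I+vLP$. By Lemma \ref{operatorLem}, $P$ solves \eqref{universal}, and
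\begin{equation*}
P-I=vA+O(|v|^2/|z|)=O(|v|/|z|).
\end{equation*}
In particular $P$ is normalised. Since $|z|\geq c\delta$, for small $v$ we have $|P-I|\leq\frac12$ on all of $S$, and then
\begin{equation*}
|\log P-(P-I)|\leq|P-I|^2=O(|v|^2/|z|).
\end{equation*}
The estimate now follows from \eqref{bDef}.

For uniqueness, note that \eqref{universal} is equivalent to the linear system
\begin{equation}\label{linear}
\del_zQ=-(2\pi iE+vJ/z)Q,\qquad Q=Pe^{-2\pi izE}.
\end{equation}
So any solution of \eqref{universal} has the form $Pe^{-2\pi izE}Re^{2\pi izE}$ with $R$ constant. Along the positive integers it tends to $R$, so it is normalised only if $R=I$.
\end{proof}

\section{$A_1$ large $N$ limit}\label{limitSec}
We now sum over the frequencies, starting with the linear terms.

\begin{lem}[Bourguet's series]\label{bourguet}
For $w\in\C\setminus\R_{\leq0}$ we have
\begin{equation*}
\sum_{m=1}^\infty\frac{b(mw)}{m}=\log\Lambda(w),
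\end{equation*}
and the $m$th term is $O(m^{-2})$ uniformly on $S$.
\end{lem}
\begin{proof}
The bound follows from \eqref{sector}. Both sides are therefore holomorphic, and we may assume $w>0$. Substitute $s\mapsto ms$ in the integral for $b(mw)$. The integrands are nonnegative, so
\begin{align*}
\sum_{m=1}^\infty\frac{b(mw)}{m}&=\int_0^\infty\sum_{m=1}^\infty\frac{1-\cos2\pi ms}{\pi^2m^2}\,\frac{ds}{2(w+s)^2}\\
&=\sum_{n=0}^\infty\int_0^1\frac{s(1-s)}{2(w+n+s)^2}\,ds,
\end{align*}
by the Fourier series of $s(1-s)$ on $[0,1]$. For $x>0$, direct integration and $\Gamma(x+1)=x\Gamma(x)$ give
\begin{equation*}
\int_0^1\frac{s(1-s)}{2(x+s)^2}\,ds=\Big(x+\frac12\Big)\log\frac{x+1}{x}-1=\log\frac{\Lambda(x)}{\Lambda(x+1)}.
\end{equation*}
So the sum over $n$ telescopes, and $\Lambda(w+n)\to1$ by Stirling's formula.
\end{proof}

\begin{prop}\label{A1limit}
Let $\g$ be active, $k=\bra\g,\beta\ket\neq0$ and $w=Z(\g)/t$. For small $\hbar$, uniformly for $w\in S$ and $1\leq N\leq\infty$, we have
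\begin{multline*}
\frac{i}{\hbar}\sum_{m=1}^N\frac{(-1)^{mk}}{m}\,\Pi\log\Psi^{(m),\g}_\hbar\Big(\frac{it}{2\pi}\Big)\hat\xi\\
=\Omega(\g)\bra\beta,\g\ket\log\Lambda(w)+O(|\hbar|+N^{-1}),
\end{multline*}
and the sum converges absolutely.
\end{prop}
\begin{proof}
By the change of variable leading to \eqref{universal} we have
\begin{equation*}
\Psi^{(m),\g}_\hbar\Big(\frac{it}{2\pi}\Big)=P(mw,v_m).
\end{equation*}
Here $mw\in S$, and $(-1)^{mk}v_m=k\Omega(\g)\hbar/(2\pi)$ does not depend on $m$. So Proposition \ref{estimate} applies to all $m$ at once, and shows that the $m$th term on the left, including the prefactor, equals
\begin{equation*}
-k\,\Omega(\g)\frac{b(mw)}{m}+O\Big(\frac{|\hbar|}{m^2}\Big).
\end{equation*}
Sum over $m\leq N$ and apply Lemma \ref{bourguet}, noting that $-k=\bra\beta,\g\ket$.
\end{proof}

\section{Finite uncoupled case}\label{finiteSec}
The general case is a finite sum of the identities just proved.

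\begin{proof}[Proof of Theorem \ref{mainThm} (2)]
Choose $\delta$ so small that $Z(\g)/t\in S$ for all $\g\in G$ and all $t$ in the given compact set. Sum Proposition \ref{A1limit} over the classes $\g\in G$ with $\bra\g,\beta\ket\neq0$, and exponentiate. The other classes contribute the factor $1$ to \eqref{product}.
\end{proof}

We close with three remarks on the statement. They are not part of the proof.

\begin{rmk}\label{prefactor}
The prefactor cannot be $1/\hbar$. Take $G=\{\g\}$, $\bra\g,\beta\ket\neq0$, $\hbar>0$ and $w=Z(\g)/t>0$. For real $z$ and $v$ the coefficient matrix of \eqref{linear} is skew-Hermitian, so $Q^*Q$ is constant and $P$ is unitary. Then $\Pi(\log P)\hat\xi=\hat\xi^*(\log P)\hat\xi$ is purely imaginary. With the prefactor $1/\hbar$ the exponential would have modulus $1$ for all small $\hbar$. The product \eqref{product} does not, because $\Lambda(w)>1$ by Lemma \ref{bourguet}. Up to sign, the discrepancy comes from \cite{ss} Section 4, where a Stokes multiplier which evaluates to $2\sin(\pi a)$ is recorded as $2i\sinh(\pi a)$.
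\end{rmk}

\begin{rmk}\label{external}
In the direct sum of the oscillators spanned by $\g$, $\beta$ and by $\g'$, $\beta$, the eigenvalue $mZ(\beta)$ of $\U$ is repeated. At a point where $Z$ is injective the eigenvalues of $\U$ on $K_\hbar$ are simple, so this sum is not isomorphic to any $K_\Delta$.

A single subbundle can still carry all the normalised solutions, when the active classes span a lattice $\Gamma_a$ of rank at least $2$. Number finitely many pairs $(\g,\beta)$ by $p=1,\ldots,r$, and translate the $2N$ classes of the $p$th pair by $p\nu$, where $\nu\in\Gamma_a$. By \eqref{entries} this only adds the scalar $pZ(\nu)$ to $U$ in \eqref{block}, which affects neither the check of the axioms nor $\Psi^{(m),\g}_\hbar$. If $\nu$ avoids finitely many affine lines, no difference of classes from two distinct translated sets lies on the line through an active class. The translated sets are then disjoint, and \eqref{entries} is block diagonal on their union.
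\end{rmk}

\begin{rmk}\label{proportional}
If distinct active classes are positive multiples of each other, the matrix $\V$ in \eqref{block} can differ from $v_mJ$. One may then use the blocks \eqref{block} themselves, with $\g$ running over the primitive classes which have a positive multiple in $G$. The proof of part (1) applies to such $\g$ unchanged. In Proposition \ref{A1limit} the number $\Omega(\g)$ is replaced by $m^2\dt(m\g)=\sum_{d\mid m}d^2\Omega(d\g)$, which is bounded in $m$, so the estimates are the same. Writing $m=nd$, Lemma \ref{bourguet} gives
\begin{equation*}
\bra\beta,\g\ket\sum_{m=1}^\infty m^2\dt(m\g)\frac{b(mw)}{m}=\sum_{d\geq1}\Omega(d\g)\bra\beta,d\g\ket\log\Lambda(dw).
\end{equation*}
Hence the limit is again $\Psi_{\HH,\beta}(t)$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{barbieri} A. Barbieri, \emph{A Riemann-Hilbert problem for uncoupled BPS structures}, arXiv:1802.07655.

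\bibitem{AnnaJ} A. Barbieri and J. Stoppa, \emph{Frobenius type and CV-structures for Donaldson-Thomas theory and a convergence property}, arXiv:1512.01176.

\bibitem{bridRH} T. Bridgeland, \emph{Riemann-Hilbert problems from Donaldson-Thomas theory}, Invent. Math. \textbf{216} (2019), 69--124, arXiv:1611.03697.

\bibitem{cl} E. A. Coddington and N. Levinson, \emph{Theory of ordinary differential equations}, McGraw-Hill, 1955.

\bibitem{gaiotto} D. Gaiotto, \emph{Opers and TBA}, arXiv:1403.6137.

\bibitem{gmn} D. Gaiotto, G. Moore and A. Neitzke, \emph{Four-dimensional wall-crossing via three-dimensional field theory}, Comm. Math. Phys. \textbf{299} (2010), 163--224.

\bibitem{hert} C. Hertling, \emph{$tt^*$ geometry, Frobenius manifolds, their connections, and the construction for singularities}, J. Reine Angew. Math. \textbf{555} (2003), 77--161.

\bibitem{joy} D. Joyce, \emph{Holomorphic generating functions for invariants counting coherent sheaves on Calabi-Yau 3-folds}, Geom. Topol. \textbf{11} (2007), 667--725.

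\bibitem{ks} M. Kontsevich and Y. Soibelman, \emph{Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{ss} J. Scalise and J. Stoppa, \emph{Variations of BPS structure and a large rank limit}, arXiv:1705.08820. All references and comments are to the version of May 2017.

\bibitem{stieltjes} T.-J. Stieltjes, \emph{Sur le d\'eveloppement de $\log\Gamma(a)$}, J. Math. Pures Appl. (4) \textbf{5} (1889), 425--444.

\bibitem{stoppaNote} J. Stoppa, \emph{A note on BPS structures and Gopakumar-Vafa invariants}, Commun. Number Theory Phys. \textbf{13} (2019), 627--645, arXiv:1812.07454.

\bibitem{whit} E. T. Whittaker and G. N. Watson, \emph{A course of modern analysis}, 4th edition, Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
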